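\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\numberwithin{equation}{section}

\begin{document}

\title[Global solutions in 1-D non-convex elastodynamics]{Global and admissible weak solutions for one-dimensional non-convex elastodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{74B20, 74N15, 35M13, 35L65}
\keywords{non-convex elastodynamics, phase transition, global weak solutions, energy inequality, convex integration, compensated compactness}

\begin{abstract}
We study the initial-boundary value problem for Ericksen's model of an elastic bar with a non-monotone stress. Kim and Koh constructed local weak solutions for smooth data and expected global $W^{1,p}$-solutions, $p<\infty$. Under their hypotheses on the stress, we prove that all data with bounded strain and velocity admit infinitely many global Lipschitz solutions. When the stress has the usual concave-convex shape, we prove that all such data with continuous strain admit a global Lipschitz solution whose energy never exceeds the initial energy. There are infinitely many of these if the initial strain meets the Maxwell interval. The strain of all our solutions avoids the unstable interval at every positive time.
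\end{abstract}
\maketitle

\section{Introduction}

The longitudinal displacement $u(x,t)$ of a homogeneous elastic bar obeys
\begin{equation}\label{eq}
u_{tt}=\sigma(u_x)_x,
\end{equation}
where the stress $\sigma=W'$ is the derivative of the stored energy. It is defined on $I=(-1,\infty)$ if interpenetration is to be excluded (\textbf{Case I}), and on $I=\R$ otherwise (\textbf{Case II}).

If $\sigma$ is increasing, then \eqref{eq} is hyperbolic. For such stresses, concave on one side of a single inflection point and convex on the other, DiPerna \cite{Di} obtained global Lipschitz solutions by compensated compactness; see Lin \cite{Li} for an $L^p$ theory. To describe phase transitions, Ericksen \cite{Er} proposed a stress with two increasing branches separated by an unstable interval $(s_1,s_2)$. The equation then changes type. Much of the work on this model concerns the Riemann problem \cite{Ja,AK}, viscous regularizations \cite{AB,Pe}, or Young measure solutions \cite{Ri}.

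Weak solutions for general smooth data were found by Kim and Koh \cite{KK,KK2}. With $\Omega=(0,1)$ and $\Omega_T=\Omega\times(0,T)$, they consider
\begin{equation}\label{ibp}
\begin{cases}
u_{tt}=\sigma(u_x)_x & \text{in }\Omega_T,\\
u(0,t)=u(1,t)=0 & \text{for }0<t<T,\\
u=g,\ u_t=h & \text{on }\Omega\times\{0\}.
\end{cases}
\end{equation}
For $(g,h)\in W_0^{3,2}\times W_0^{2,2}$ with $g'$ meeting a certain interval $(s_1^*,s_2^*)\supset[s_1,s_2]$, the main theorem of \cite{KK} gives infinitely many Lipschitz solutions for some $T>0$. These are perturbations of a classical solution of a modified hyperbolic problem, so the construction stops when that solution forms a shock. Global existence is left open there, with the expectation that global $W^{1,p}$-solutions exist for $p<\infty$. We confirm this with $p=\infty$, for rough data, and then turn to solutions that do not create energy.

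We call $(g,h)\in W_0^{1,\infty}(\Omega)\times L^\infty(\Omega)$ a \emph{bounded datum} if $g'$ takes values in a compact subset of $I$. For $0<T\le\infty$, a \emph{weak solution} in $\Omega_T$ is a function $u\in W^{1,\infty}(\Omega_T)$ such that $u_x$ takes values in a compact subset of $I$, $u(0,t)=u(1,t)=0$, $u(\cdot,0)=g$, and
\begin{equation}\label{weak}
\int_{\Omega_T}(u_t\varphi_t-\sigma(u_x)\varphi_x)\,dxdt=-\int_\Omega h\,\varphi(\cdot,0)\,dx
\end{equation}
for all $\varphi\in C_c^\infty(\Omega\times[0,T))$. It is \emph{admissible} if, for a.e.\ $t$,
\begin{equation}\label{energy}
E(t):=\int_\Omega\big(\tfrac12u_t^2+W(u_x)\big)\,dx\le E_0:=\int_\Omega\big(\tfrac12h^2+W(g')\big)\,dx .
\end{equation}
Our main result is the following; section \ref{sec:state} contains the hypotheses and fuller statements.

\begin{thm}\label{thm:main}
Let $\sigma$ have two increasing branches, as in Hypothesis (TB), and let $(g,h)$ be any bounded datum.
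\begin{itemize}
\item[(a)] Problem \eqref{ibp} has infinitely many weak solutions in $\Omega_\infty$.
\item[(b)] If $\sigma$ is concave-convex, as in Hypothesis (CC), and $g'$ is continuous, then \eqref{ibp} has a weak solution in $\Omega_\infty$ with $E(t)\le E_0$ for every $t>0$.
\end{itemize}
\end{thm}

For the incompressible Euler equations, the counterpart of (a) is due to Wiedemann \cite{Wi}, and that of (b) is a recent theorem of Demmel and Wiedemann \cite{DW}. The proof in \cite{DW} uses that convex combinations of subsolutions respect the energy bound. We do not have this property for \eqref{eq}, and we proceed differently. We solve a modified hyperbolic problem whose stress passes from one branch to the other just above the Maxwell line. A phase change at that level releases energy, and this energy pays for convex integration at exactly those times when the modified solution leaves the original branch. Convex integration has also been applied to one-dimensional hyperbolic systems, to prove non-uniqueness; see \cite{CVY,Kr}.

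Part (b) has limits. We do not prove the local entropy inequality or the monotonicity of $E$. Also, if $g'$ takes values on both sides of the Maxwell interval but not inside it, we obtain only $E(t)\le E_0+\epsilon$, with $\epsilon>0$ arbitrary.

Section \ref{sec:proof} derives the main results from two theorems, one on convex integration and one on the modified problem. The first is prepared in section \ref{sec:chord} and proved in section \ref{sec:iter}. The second is proved in section \ref{sec:cont}.

We write $\|\cdot\|_1$ for the norm of $L^1(\Omega)$ at a fixed time, $S^t=\{x\,|\,(x,t)\in S\}$ for the slices of a set $S$, and $D^2\phi=(\phi_{xx},\phi_{xt},\phi_{tt})$.

\section{Precise statements of main theorems}\label{sec:state}

The first hypothesis is implied by each of the hypotheses (NC) and (HE) of \cite{KK}.

\medskip
\textbf{Hypothesis (TB):} There are $s_1<s_2$ in $I$ such that:
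\begin{itemize}
\item[(a)] $\sigma$ is continuous on $I\setminus(s_1,s_2)$, and bounded and measurable on $(s_1,s_2)$;
\item[(b)] $\sigma$ is $C^1$ with $\sigma'>0$ on $I\setminus[s_1,s_2]$, and $\sigma(s_1)>\sigma(s_2)$;
\item[(c)] $\liminf\sigma'(s)>0$ as $|s|\to\infty$ in $I$, and $\sigma(-1^+)=-\infty$ in Case I.
\end{itemize}
Let $s_-(r)$, $r<\sigma(s_1)$, and $s_+(r)$, $r>\sigma(s_2)$, be the inverses of the left and right branches. Put $s_1^*=s_-(\sigma(s_2))$ and $s_2^*=s_+(\sigma(s_1))$.

\begin{thm}\label{thm:global}
Assume (TB). For every bounded datum, \eqref{ibp} has infinitely many weak solutions in $\Omega_\infty$ such that
\begin{equation}\label{prop}
\begin{gathered}
u_x,\,u_t\in C((0,\infty);L^2(\Omega)),\\
u_x(\cdot,t)\notin(s_1,s_2)\ \text{ a.e.\ in $\Omega$, for every $t>0$.}
\end{gathered}
\end{equation}
\end{thm}

In particular, the local solutions of \cite{KK}, with all their additional properties on $\Omega_T$, are restrictions of global ones:

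\begin{coro}\label{coro:ext}
Assume (TB). Every weak solution in $\Omega_T$, $T<\infty$, extends in infinitely many ways to a weak solution in $\Omega_\infty$.
\end{coro}

For the energy inequality we require the familiar shape of $\sigma(s)=s^3-s$.

\medskip
\textbf{Hypothesis (CC):} In addition to (TB):
\begin{itemize}
\item[(a)] $\sigma$ is continuous on $I$ and non-increasing on $[s_1,s_2]$;
\item[(b)] $\sigma$ is smooth off $[s_1,s_2]$, with $\sigma''<0$ for $s<s_1$ and $\sigma''>0$ for $s>s_2$;
\item[(c)] $W(-1^+)=\infty$ in Case I.
\end{itemize}
The driving force (cf.\ \cite{AK})
\[
f(r)=\int_{s_-(r)}^{s_+(r)}(r-\sigma(s))\,ds,\qquad\sigma(s_2)<r<\sigma(s_1),
\]
satisfies $f'=s_+-s_->0$ and changes sign. Its zero $r_0$ is the \emph{Maxwell stress}, and $(\alpha,\beta)=(s_-(r_0),s_+(r_0))$ is the \emph{Maxwell interval}. The convex envelope $W_c$ of $W$ equals $W$ off $(\alpha,\beta)$. On $(\alpha,\beta)$ we have $W_c'=r_0$ and $W_c<W$.

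\begin{thm}\label{thm:adm}
Assume (CC), and let $(g,h)$ be a bounded datum.
\begin{itemize}
\item[(a)] If $\alpha<g'<\beta$ on a set of positive measure, there are weak solutions in $\Omega_\infty$ with $E(t)\le E_0$ for all $t>0$. For each $T>0$, infinitely many of them differ on $\Omega_T$.
\item[(b)] If $g'\le\alpha$ a.e., or $g'\ge\beta$ a.e., there is a weak solution in $\Omega_\infty$ with $E(t)\le E_0$ for all $t>0$ and $u_x\in C([0,\infty);L^2(\Omega))$.
\item[(c)] For any datum and $\epsilon>0$, there is a weak solution in $\Omega_\infty$ with
\[
E(t)\le\int_\Omega\big(\tfrac12h^2+W_c(g')\big)\,dx+\epsilon\quad\text{for all }t>0.
\]
\end{itemize}
All these solutions satisfy \eqref{prop}, and $u_t(\cdot,t)\to h$ in $L^2(\Omega)$ as $t\to0$.
\end{thm}

A continuous $g'$ falls under (a) or (b), so Theorem \ref{thm:main} follows from Theorems \ref{thm:global} and \ref{thm:adm}. The last statement explains why (b) does not assert non-uniqueness. It is a form of the weak-strong uniqueness principle of Dafermos and DiPerna (see \cite{Da,BDS}).

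\begin{thm}\label{thm:ws}
Assume (CC) and $T<\infty$. Let $\bar u\in W^{2,\infty}(\Omega_T)$ be a weak solution such that $\bar u_x$ takes values in a compact subset of $I\setminus[\alpha,\beta]$. Then $\bar u$ is the only admissible weak solution in $\Omega_T$ with its datum.
\end{thm}

Thus the Maxwell interval in Theorem \ref{thm:adm}(a) cannot in general be replaced by the larger interval $(s_1^*,s_2^*)$ of \cite{KK}. For example, if $s_1^*<0<\alpha$, then $u=0$ is the only admissible solution with $g=h=0$.

\section{Proof of main theorems}\label{sec:proof}

\subsection{An approach by differential inclusion}
As in \cite{KK}, we split \eqref{eq} into the linear equation $u_{tt}=r_x$ and the constraint $r=\sigma(u_x)$. A \emph{state} is a triple $Z=(s,b,r)$ of strain, velocity and stress, and we write $P(Z)=(s,r)$. Given $m<s_1^*$ and $M>s_2^*$ in $I$, let
\begin{align*}
\Gamma&=\{(s,\sigma(s))\,|\,s\in(m,s_1)\cup(s_2,M)\},\\
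U&=\text{the interior of }\conv\Gamma,\\
H&=\{(s,r)\,|\,\sigma(s_2)<r<\sigma(s_1),\ s_-(r)<s<s_+(r)\}\subset U.
\end{align*}
The construction of \cite{KK} takes place in $H$; we use all of $U$. If $P(Z)\in H$, let $\nu_Z$ be the probability measure on the two states $(s_\pm(r),b,r)$ with barycenter $Z$. If $P(Z)\in\Gamma$, let $\nu_Z=\delta_Z$.

A \emph{subsolution} is a pair $(\bar u,\bar r)$ of functions on $\R\times[0,\infty)$, $2$-periodic in $x$, with the following properties. The function $\bar u$ is Lipschitz and odd in $x$, $\bar r$ is bounded and even in $x$, and $\bar u_{tt}=\bar r_x$ in distributions. Moreover
\[
\bar Z:=(\bar u_x,\bar u_t,\bar r)\in C([0,\infty);L^1_{\rm loc}(\R)),
\]
and $(\bar u,\bar u_t)=(g,h)$ on $\Omega\times\{0\}$.

\begin{thm}\label{thm:ci}
Assume (TB). Let $(\bar u,\bar r)$ be a subsolution and $J\subset(0,\infty)$ an open set such that:
\begin{itemize}
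\item[(i)] $P(\bar Z)$ takes values in a compact set $\mathcal C$, and for some $\theta_0>0$ and one fixed sign, $\mathcal C\pm(0,\theta)\subset U$ whenever $0<\theta\le\theta_0$;
\item[(ii)] $P(\bar Z(\cdot,t))\in\Gamma$ a.e.\ for each $t\in(0,\infty)\setminus J$.
\end{itemize}
Then there is $B>0$ such that, for each continuous $\delta:J\to(0,\infty)$, problem \eqref{ibp} has a weak solution $u$ in $\Omega_\infty$ with $|u_t|\le B$, for which $Z=(u_x,u_t,\sigma(u_x))$ satisfies:
\begin{itemize}
\item[(a)] $Z(\cdot,t)=\bar Z(\cdot,t)$ for $t\in(0,\infty)\setminus J$;
\item[(b)] $Z\in C(J;L^1(\Omega))$, and $P(Z(\cdot,t))\in\bar\Gamma$ a.e.\ for each $t\in J$;
\item[(c)] if $\mathcal C\subset\Gamma\cup H$, then for all $t\in J$ and all $1$-Lipschitz $F:\R^3\times\R^3\to\R$,
\[
\Big|\int_\Omega F(\bar Z,Z)\,dx-\int_\Omega\int F(\bar Z,\cdot)\,d\nu_{\bar Z}\,dx\Big|\le\delta(t).
\]
\end{itemize}
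If $J$ meets $(0,T)$, then infinitely many such solutions differ on $\Omega_T$.
\end{thm}

The second ingredient is DiPerna's existence theorem, supplemented by the strong continuity in time that is part of our definition of a subsolution.

\begin{thm}\label{thm:hyp}
Let $\sigma^*=(W^*)'$ be smooth on $I$, with $(\sigma^*)'>0$ and $(s-s_0)(\sigma^*)''(s)>0$ for all $s\ne s_0$, where $s_0\in I$. Suppose that the integral of $\sqrt{(\sigma^*)'}$ diverges at both ends of $I$. Then every bounded datum has a subsolution with $\bar r=\sigma^*(\bar u_x)$, with $\bar u_x$ in a compact subset of $I$, and with
\begin{equation}\label{estar}
\int_\Omega\big(\tfrac12\bar u_t^2+W^*(\bar u_x)\big)\,dx\le\int_\Omega\big(\tfrac12h^2+W^*(g')\big)\,dx\quad\text{for all }t\ge0.
\end{equation}
\end{thm}

\subsection{Proof of Theorem \ref{thm:global} and Corollary \ref{coro:ext}}
We choose $m<s_1^*$ and $M>s_2^*$ so that, with $a=(\sigma(M)-\sigma(m))/(M-m)>0$,
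\[
I_0:=\big[\operatorname{ess\,inf}g'-a^{-1/2}\|h\|_\infty,\ \operatorname{ess\,sup}g'+a^{-1/2}\|h\|_\infty\big]\subset(m,M).
\]
In Case II take $M=-m$ large; then $a$ stays bounded away from zero. In Case I fix a large $M$ and let $m\to-1$; then $a\to\infty$.

The segment from $(m,\sigma(m))$ to $(M,\sigma(M))$ lies in $\bar U$. Contracting it slightly toward a point of $U$, we find $a_0$ with
\[
\mathcal C:=\{(s,as+a_0)\,|\,s\in I_0\}\subset U.
\]
Let $\bar u$ solve $\bar u_{tt}=a\bar u_{xx}$ with the odd $2$-periodic extensions of $g,h$ as data, and put $\bar r=a\bar u_x+a_0$. By d'Alembert's formula, $(\bar u,\bar r)$ is a subsolution and $\bar u_x\in I_0$. Theorem \ref{thm:ci} with $J=(0,\infty)$ now gives Theorem \ref{thm:global}.

If $u$ is a weak solution in $\Omega_T$, then $u_x$ and $u_t$ are weakly$^*$ continuous on $[0,T]$, and $(u(\cdot,T),u_t(\cdot,T))$ is a bounded datum. Gluing $u$ to the global solutions with this datum proves the corollary. \qed

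\subsection{Proof of Theorem \ref{thm:adm}}
We divide the proof into four steps.

\textbf{(Modified stress):} Let $\Lambda$ be the smooth function with $\Lambda=0$ on $(-\infty,0]$, $\Lambda=1$ on $[1,\infty)$ and $\Lambda'(y)=c_0e^{-1/(y(1-y))}$ on $(0,1)$. For small $\epsilon>0$ put
\[
\lambda(r)=\Lambda\Big(\frac{r-r_0}\epsilon\Big),\qquad\Sigma(r)=(1-\lambda(r))s_-(r)+\lambda(r)s_+(r).
\]
Then $\Sigma'>0$, and $\Sigma$ maps $\R$ onto $I$. Let $\sigma^*=\Sigma^{-1}$. It equals $\sigma$ off the interval $(\alpha,s_+(r_0+\epsilon))$, and over this interval its graph lies in $H$.

We check that $\sigma^*$ satisfies the hypotheses of Theorem \ref{thm:hyp}. We have $s_-''>0>s_+''$. For $y=(r-r_0)/\epsilon\in(0,1)$,
\[
\Sigma''=(1-\Lambda)s_-''+\Lambda s_+''+2\epsilon^{-1}\Lambda'(s_+'-s_-')+\epsilon^{-2}\Lambda''(s_+-s_-).
\]
Fix a small $y_0>0$ such that $\Lambda'''<0$ for $|y-\frac12|\le y_0$. On $(0,\frac12-y_0]$ we have $\Lambda\le\Lambda'\le C\Lambda''$, so $\Sigma''>0$ there if $\epsilon$ is small. Likewise $\Sigma''<0$ on $[\frac12+y_0,1)$. In between, $\epsilon^2\Sigma''$ is strictly decreasing, since it converges to $(\beta-\alpha)\Lambda''$ in $C^1$ as a function of $y$. Hence $(\sigma^*)''$ has exactly one zero and has the required signs.

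The divergence at an infinite end of $I$ follows from (TB). In Case I, suppose $\sqrt{\sigma'}$ were integrable at $-1$. Being decreasing, it would be $O(1/(1+s))$, so $(1+s)\sigma'$ would be integrable at $-1$. This would give $W(-1^+)<\infty$, contrary to (CC).

\textbf{(Released energy):} Let $W^*$ be the primitive of $\sigma^*$ that equals $W$ for $s\le\alpha$. The functions $\sigma^*$ and $W_c'$ differ by at most $\epsilon$, and only on $(\alpha,s_+(r_0+\epsilon))$. Thus
\begin{equation}\label{close}
|W^*-W_c|\le C\epsilon .
\end{equation}
For $Z=(s,b,\sigma^*(s))$, the mean stored energy of $\nu_Z$ is $\hat W(s)$, where
\[
\hat W(\Sigma(r))=(1-\lambda(r))W(s_-(r))+\lambda(r)W(s_+(r)).
\]
Since $\sigma(s_\pm(r))=r$, the derivative of the right side is $r\Sigma'-\lambda'f$. Therefore
\begin{equation}\label{gain}
(W^*-\hat W)(\Sigma(r))=\int_{r_0}^r\lambda'(\rho)f(\rho)\,d\rho .
\end{equation}
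As $f>0$ above $r_0$, we conclude that $W^*-\hat W$ vanishes for $s\le\alpha$ and is strictly positive for $s>\alpha$.

\textbf{(The subsolution):} Take $(\bar u,\bar r)$ from Theorem \ref{thm:hyp}. Let $\mathcal C$ be the graph of $\sigma^*$ over a compact interval containing the values of $\bar u_x$. We claim that $m,M$ can be chosen so that $\mathcal C\subset\Gamma\cup H$ and condition (i) of Theorem \ref{thm:ci} holds.

Let $k_-$ and $k_+$ be the suprema of $\sigma'$ on the left and right branches, and suppose $k_-\ge k_+$. (This always holds in Case I. If $k_-<k_+$, exchange left with right and below with above.) Let $P_0\in\mathcal C$ lie on a branch. Then some point of the left branch lies strictly below the tangent at $P_0$. If $P_0$ is on the left branch, this follows from strict concavity. If it is on the right branch, the tangent has slope less than $k_+\le k_-$, and a point far enough to the left will do. Once $\Gamma$ contains both points, $\conv\Gamma$ has no supporting line from below at $P_0$. Hence $P_0-(0,\theta)\in U$ for some $\theta>0$. The same is clear if $P_0\in H$. The property persists for nearby points of $\mathcal C$ because $U$ is open, and for smaller $\theta$ because $U$ is convex. Compactness of $\mathcal C$ proves the claim.

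Now set
\[
\kappa(t)=\int_\Omega(W^*-\hat W)(\bar u_x)\,dx,\qquad J=\{t>0\,|\,\kappa(t)>0\}.
\]
The function $\kappa$ is continuous, so $J$ is open. By \eqref{gain}, $\bar u_x(\cdot,t)\le\alpha$ a.e.\ when $t>0$ is not in $J$. This is condition (ii).

\textbf{(Completion of proof):} Apply Theorem \ref{thm:ci} with
\[
\delta(t)=\min\{\kappa(t)/L,\ \dist(t,\R\setminus J)\},
\]
where $L$ is a Lipschitz constant of $\frac12b^2+W(s)$ for $m\le s\le M$ and $|b|\le B+\|\bar u_t\|_\infty$. For $t\in J$, part (c) of that theorem gives
\[
E(t)\le\int_\Omega\big(\tfrac12\bar u_t^2+\hat W(\bar u_x)\big)dx+\kappa(t)=\int_\Omega\big(\tfrac12\bar u_t^2+W^*(\bar u_x)\big)dx.
\]
For $t\notin J$ the two outer terms are equal. By \eqref{estar},
\begin{equation}\label{final}
E(t)\le\int_\Omega\big(\tfrac12h^2+W^*(g')\big)\,dx\quad\text{for all }t>0.
\end{equation}
Next take for $F$ the distance between the velocities, and then between the strains, of its two arguments. Since $\nu_{\bar Z}$ does not change the velocity, and $s_-(r)\ge\alpha$ for $r\ge r_0$, we get for $t\in J$
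\[
\|u_t-\bar u_t\|_1\le C\delta(t),\qquad\|u_x-\bar u_x\|_1\le2\|(\bar u_x-\alpha)_+\|_1+C\delta(t).
\]
Both bounds tend to zero as $t$ approaches a positive point of $\partial J$. The first does so as $t\to0$ as well, and so does the second if $g'\le\alpha$. All the functions are bounded, so this proves \eqref{prop} and the other continuity statements.

Part (c) of Theorem \ref{thm:adm} follows from \eqref{close} and \eqref{final}. In the situation of (a), $\int W_c(g')<\int W(g')$, so the right side of \eqref{final} is less than $E_0$ for small $\epsilon$. Moreover $\kappa(0)>0$, so $J$ meets every interval $(0,T)$. This proves (a).

If $g'\le\alpha$, the right side of \eqref{final} equals $E_0$. If $g'\ge\beta$, use instead $\lambda(r)=\Lambda(1+(r-r_0)/\epsilon)$ and normalize $W^*=W$ for $s\ge\beta$. Formula \eqref{gain} remains valid. Its right side now vanishes for $r\ge r_0$ and is positive for $r<r_0$, and the same argument applies. This proves (b). \qed

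\subsection{Proof of Theorem \ref{thm:ws}}
Let $u$ be admissible with the same datum. Write $(s,b)=(u_x,u_t)$ and $(\bar s,\bar b)=(\bar u_x,\bar u_t)$. For a function $G$, put $G(s|\bar s)=G(s)-G(\bar s)-G'(\bar s)(s-\bar s)$. We have $W\ge W_c$, and $W=W_c$ is smooth with $W''>0$ near the range of $\bar s$. As $s$ stays in a compact set, it follows that
\[
|s-\bar s|^2+|\sigma(s|\bar s)|\le CW(s|\bar s).
\]
Test the equations for $b-\bar b$ and $s-\bar s$ with the Lipschitz functions $\bar b$ and $\sigma(\bar s)$. No boundary terms arise, since $\bar b$ and $u-\bar u$ vanish at $x=0,1$, and we obtain
\[
\frac d{dt}\int_\Omega\big(\bar b(b-\bar b)+\sigma(\bar s)(s-\bar s)\big)dx=-\int_\Omega\bar b_x\,\sigma(s|\bar s)\,dx.
\]
Since $\bar u$ conserves energy and $u$ satisfies \eqref{energy}, for a.e.\ $t$
\[
\int_\Omega\big(\tfrac12(b-\bar b)^2+W(s|\bar s)\big)dx\le\int_{\Omega_t}\bar b_x\,\sigma(s|\bar s)\le C\int_{\Omega_t}W(s|\bar s).
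\]
Gronwall's inequality gives $u=\bar u$. \qed

\section{Chords and plane waves}\label{sec:chord}

In this section and the next we assume only (TB). A \emph{chord} through $P$ is a segment that contains $P$ and has both ends on $\Gamma$. It may reduce to a point if $P\in\Gamma$. Its \emph{short arm} is the distance from $P$ to the nearer end.

\begin{lem}\label{lem:chord}
One can assign to each $P\in U$ a chord through $P$, with short arm $d(P)$, so that:
\begin{itemize}
\item[(a)] the chord is a point if $P\in\Gamma$, is horizontal if $P\in H$, and has non-negative slope otherwise;
\item[(b)] $d(P)\to0$ as $P\to P_0$ in $U$, for each $P_0\in\Gamma$.
\end{itemize}
\end{lem}

\begin{proof}
Every $P\in U$ lies on a chord. This is the Fenchel--Bunt theorem, and we recall the argument. By Carath\'eodory's theorem we may assume that $P$ is interior to a triangle with vertices on $\Gamma$. The three rays from $P$ pointing away from the vertices separate the vertices from one another. Two vertices lie on the same arc of $\Gamma$, so this arc meets one of the rays, and we obtain a chord.

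A chord of negative slope joins the two arcs at levels in $(\sigma(s_2),\sigma(s_1))$, so its interior lies in $H$. Thus all chords through a point $P\notin H\cup\Gamma$ have non-negative slope. We select one whose short arm is at most twice the infimum. The infimum is positive unless $P$ is an end point of an arc, in which case we select any chord. On $H\cup\Gamma$ we use the chords prescribed in (a).

Let $P=(s,r)\to P_0=(s',\sigma(s'))$. For $P\in H\cup\Gamma$, (b) follows from the continuity of $s_\pm$. Otherwise it suffices to find some chord through $P$ with an end tending to $P_0$. Suppose $P$ lies above the arc containing $P_0$; the other case is symmetric. Let $\mathcal T$ be the tangent at $P_0$.

Suppose first that some $A\in\Gamma$ lies strictly above $\mathcal T$. The line $AP_0$ is transversal to the arc, so the line $AP$ meets the arc at a point $P'\to P_0$. Along this line, near $P_0$, the height above the arc increases toward $A$. Hence $P\in[P',A]$.

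Suppose next that no point of $\Gamma$ lies above $\mathcal T$, and take any chord through $P$. If one of its ends has abscissa between $s$ and $s'$, we are done. If not, the chord passes on or below $P_0$, while it is above the arc at $P$. So it meets the arc at an abscissa between $s$ and $s'$, and we shorten it to that point.
\end{proof}

A \emph{wave segment} is a segment in $\R^3$, possibly a point, parallel to $(1,c,c^2)$ for some $c\in\R$. Let $Z=(s,b,r)$ with $P(Z)\in U$, and let the assigned chord have slope $c^2$ (take $c=0$ if it is a point). We lift it to the wave segment through $Z$ in the direction $(1,c,c^2)$. The sign of $c$ is free. We choose it so that the change in velocity from $Z$ to a farther end, multiplied by $b$, is non-positive. This choice is what keeps the velocity bounded in the iteration. With $D=\operatorname{diam}\Gamma$, the velocities at the two ends satisfy
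\begin{equation}\label{vel}
|b_{\rm near}|\le|b|+d(P(Z)),\qquad|b_{\rm far}|\le\max\{|b|,D\}.
\end{equation}
Let $\nu_Z$ be the probability measure on the two ends with barycenter $Z$. This agrees with the earlier definition, and
\begin{equation}\label{spread}
\int|Y-Z|\,d\nu_Z(Y)\le3\,d(P(Z)).
\end{equation}

Fix $B>D$. Let $\mathcal O$ be the interior of the set of states $Z$ with $P(Z)\in U$ for which both end velocities are less than $B$ in modulus. By \eqref{vel} and Lemma \ref{lem:chord}(b):
\begin{itemize}
\item[(O1)] $\mathcal O$ contains every $Z$ with $P(Z)\in U$ and $|b|<B-D$.
\item[(O2)] Let $Y$ be a state with $P(Y)\in\Gamma$ and velocity less than $B$ in modulus. Then $\mathcal O$ contains every $Z$ sufficiently close to $Y$ with $P(Z)\in U$.
\end{itemize}
Let $\mathcal V\supset\mathcal O$ be the union of all wave segments with both ends in $\mathcal O$. By convexity, $P(Z)\in U$ and $|b|<B$ on $\mathcal V$.

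We localize waves to sets without horizontal sides, so as to control every time slice; compare \cite{DS}. A \emph{cell} is a non-empty intersection of $\Omega\times\R$ with an open square whose sides have slopes $\pm1$.

\begin{lem}\label{lem:wave}
Let $Q$ be a cell, $[Y_1,Y_2]$ a wave segment, $Y=\lambda_1Y_1+\lambda_2Y_2$ a convex combination, and $\epsilon>0$. There are $\phi\in C_c^\infty(Q)$ and disjoint compact sets $S_1,S_2\subset Q$ such that
\begin{gather*}
|\phi|+|\nabla\phi|<\epsilon,\qquad\dist(Y+D^2\phi,[Y_1,Y_2])<\epsilon,\\
Y+D^2\phi=Y_i\ \text{ on }S_i,\qquad\big||S_i^t|-\lambda_i|Q^t|\big|<\epsilon\ \text{ for all }t.
\end{gather*}
\end{lem}

\begin{proof}
Write $Y_2-Y_1=\mu(1,c,c^2)$. Take a smooth $1$-periodic function $p$ with $-\lambda_2\le p''\le\lambda_1$, such that $p''=-\lambda_2$ and $p''=\lambda_1$ on disjoint closed subintervals of $(0,1)$ with lengths close to $\lambda_1$ and $\lambda_2$, respectively. (If $\lambda_i=0$, take $p=0$ and omit the $i$th interval.) The set $Q_\rho$ of points of $Q$ at distance at least $\rho$ from $\partial Q$ is convex. Since $Q$ has no horizontal side, $|Q^t\setminus Q_\rho^t|\le C\rho$ for all $t$.

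Fix a small $\rho$ and a cut-off $\chi\in C_c^\infty(Q;[0,1])$ equal to $1$ near $Q_\rho$. Put $\phi=\mu k^{-2}\chi\,p(k(x+ct))$. Then
\[
D^2\phi=\chi\,p''(k(x+ct))\,(Y_2-Y_1)+O(1/k),
\]
with no error term on $Q_\rho$. Let $S_i$ be the part of $Q_\rho$ where $k(x+ct)$ lies in the $i$th interval modulo $1$. Each slice of $Q_\rho$ is an interval, so all the assertions hold for large $k$.
\end{proof}

\section{Proof of the convex integration result}\label{sec:iter}

We prove Theorem \ref{thm:ci} by an iteration in the spirit of \cite{MS}. We may assume $J\ne\emptyset$. Take $B=\|\bar u_t\|_\infty+D+2$. Let $\gamma$ be a positive continuous function on $J$, to be fixed in Step 4, with
\[
\gamma(t)\le\min\{1,\dist(t,\R\setminus J)^2\}.
\]
Constants $C$ do not depend on $\gamma$, $t$ or the index $n$ below.

\textbf{(Step 1): Regularization.} Since $\bar u_{tt}=\bar r_x$, there is $\psi$ with $\psi_x=\bar u$ and $D^2\psi=\bar Z$. It is even and $2$-periodic in $x$. Let $\{\chi_j(t)\}$ be a smooth, locally finite partition of unity on $J$ with compact supports. Let $\varrho_j$ be space-time mollifiers, even in $x$. Put $\theta=\min\{\theta_0,\gamma/2\}$ and, with the sign from (i),
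\[
\phi_0=\sum_j\chi_j\,(\psi*\varrho_j-\psi),\qquad Z_0=\bar Z+D^2\phi_0\pm(0,0,\theta).
\]
Then
\[
Z_0=\sum_j\chi_j\,\bar Z*\varrho_j\pm(0,0,\theta)+R,
\]
where $R$ is continuous and involves only $\psi*\varrho_j-\psi$ and its gradient. These tend to zero uniformly on $\R\times\operatorname{supp}\chi_j$ as the support of $\varrho_j$ shrinks. Also $\|\bar Z*\varrho_j-\bar Z\|_1\to0$ uniformly on $\operatorname{supp}\chi_j$, because $\bar Z$ is continuous in time. The set $\conv\mathcal C\pm(0,\theta(t))$ is a compact subset of $U$. Hence, by (O1), we can choose the $\varrho_j$ so that $Z_0:\bar\Omega\times J\to\mathcal O$ is continuous and
\begin{equation}\label{step0}
|\phi_0|+|\nabla\phi_0|<\gamma,\qquad\|Z_0-\bar Z\|_1<\gamma .
\end{equation}
By symmetry, $\partial_x\phi_0=0$ at $x=0,1$.

\textbf{(Step 2): Iteration.} Put $\gamma_n=2^{-n}\gamma$, $G_0=\bar\Omega\times J$ and $G_0'=\emptyset$. For $n\ge1$ we construct a locally finite sum $\phi_n$ of functions in $C_c^\infty(\Omega\times J)$, and relatively closed sets $G_n'\subset G_n\subset\bar\Omega\times J$. They will be such that $Z_n=Z_{n-1}+D^2\phi_n$ takes values in $\mathcal V$ and
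\begin{equation}\label{ind}
\left\{\begin{aligned}
&|\phi_n|+|\nabla\phi_n|\le\gamma_n,\\
&Z_n\in\mathcal O\ \text{ on }G_n,&&|\Omega\setminus G_n^t|\le\gamma_n(t),\\
&d(P(Z_n))\le\gamma_n\ \text{ on }G_n',&&|\Omega\setminus(G_n')^t|\le3\gamma_n(t).
\end{aligned}\right.
\end{equation}

For a point $p=(x_p,t_p)\in\bar\Omega\times J$, let $Y=Z_{n-1}(p)$ and $\gamma_p=\gamma_n(t_p)/2$. We choose a wave segment $[Y_1,Y_2]\ni Y$ with ends in $\mathcal O$, in one of two ways.
\begin{itemize}
\item \emph{Type 1: $Y\in\mathcal O$.} Contract the lifted chord of $Y$ slightly toward $Y$, moving each end by less than $\gamma_p$. The weights of the ends remain those of $\nu_Y$, and the new ends project into $U$. By (O2) and Lemma \ref{lem:chord}(b), we can arrange that near $Y_1$ and $Y_2$ all states $Y'$ lie in $\mathcal O$ and satisfy $d(P(Y'))<\gamma_p$.
\item \emph{Type 2: $Y\notin\mathcal O$.} Take any such segment. One exists because $Y\in\mathcal V$.
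\end{itemize}
Choose $0<\rho_p<\gamma_p$ so that the $2\rho_p$-balls about $Y_1,Y_2$ lie in $\mathcal O$ and, for type 1, so that $d\circ P<\gamma_p$ on them. Translating the segment shows that its $2\rho_p$-neighborhood lies in $\mathcal V$. Let $N_p$ be a relatively open neighborhood of $p$ on which
\[
|Z_{n-1}-Y|<\rho_p,\qquad\tfrac12\gamma(t_p)<\gamma<2\gamma(t_p),
\]
and which is disjoint from each of the sets $G_{n-1}$, $G_{n-1}'$ that does not contain $p$.

Consider the cells that come from dyadic squares of side at most $1$ in the coordinates $x\pm t$, and whose closures lie in some $N_p$. The maximal ones form a disjoint, locally finite family $Q_1,Q_2,\dots$, with $\bar Q_j\subset N_{p_j}$, whose closures cover $\bar\Omega\times J$. For each $t\in J$ their slices cover $\Omega$ up to a finite set. In $Q_j$ apply Lemma \ref{lem:wave} to the segment and the state $Y$ of $p_j$, with
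\[
\epsilon_j<\min\Big\{\rho_{p_j},\ 2^{-j-2}\min_{\bar Q_j}\gamma_n\Big\}.
\]
Let $\phi_n$ be the sum of the resulting functions. Let $G_n$ be the union of all the sets $S_1,S_2$, and $G_n'$ the union of those from cells of type 1.

On $Q_j$ the state $Z_n$ is within $2\rho_{p_j}$ of the segment, and on $S_i$ it is within $\rho_{p_j}$ of $Y_i$. Cells of type 2 are disjoint from $G_{n-1}$, so their slices have total length at most $\gamma_{n-1}=2\gamma_n$. Thus $Z_n\in\mathcal V$, and \eqref{ind} holds.

Now let $n\ge2$. If $Q_j$ meets $G_{n-1}'$, then $p_j\in G_{n-1}'$. Such a cell is of type 1, with $d(P(Y))\le\gamma_{n-1}(t_{p_j})$, and \eqref{spread} gives
\[
\int_{Q_j^t}|D^2\phi_n|\,dx\le6\gamma_{n-1}(t)|Q_j^t|+C\epsilon_j.
\]
The slices of the other cells have total length at most $3\gamma_{n-1}$. Since $\mathcal V$ is bounded,
\begin{equation}\label{incr}
\|Z_n-Z_{n-1}\|_1\le C\gamma_n\qquad(n\ge2).
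\end{equation}

\textbf{(Step 3): Passage to the limit.} By \eqref{incr}, $Z_n$ converges in $L^1(\Omega)$, uniformly on $J$, to some $Z\in C(J;L^1(\Omega))$ with values in $\bar{\mathcal V}$. Since $\dist(P,\Gamma)\le d(P)$, \eqref{ind} shows that $P(Z(\cdot,t))\in\bar\Gamma$ a.e.\ for every $t\in J$.

The function $\phi=\sum_{n\ge0}\phi_n$ has bounded second derivatives and satisfies $|\phi|+|\nabla\phi|\le2\gamma$. Extended by zero for $t\notin J$, it therefore belongs to $W^{2,\infty}(\Omega_\infty)$. Its gradient vanishes at $t=0$, and $\phi_x=0$ at $x=0,1$. Put $u=\bar u+\phi_x$, and extend $\theta$ by zero. By (ii), a.e.\ in $\Omega_\infty$,
\[
(u_x,u_t,\sigma(u_x))=\bar Z+D^2\phi\pm(0,0,\theta(t)).
\]
For test functions $\varphi$ as in \eqref{weak}, we have $\int(\phi_{xt}\varphi_t-\phi_{tt}\varphi_x)=0$ and $\int\theta(t)\varphi_x=0$. So $u$ is a weak solution with $|u_t|\le B$, and (a) and (b) hold.

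\textbf{(Step 4): Proof of (c).} After subtracting a constant, we may assume $|F|\le C$ on the bounded set of states involved. For $n=1$ all cells are of type 1. Let $Y(x,t)$ be equal to $Z_0(p_j)$ on the cell $Q_j$ of that step. Then $\|Y-\bar Z\|_1\le2\gamma$ by \eqref{step0}, and $\|Z-Z_1\|_1\le C\gamma$ by \eqref{incr}. With Lemma \ref{lem:wave} this gives, for each $t\in J$,
\begin{align*}
\int_\Omega F(\bar Z,Z)\,dx&=\int_\Omega F(Y,Z_1)\,dx+O(\gamma)\\
&=\int_\Omega\int F(Y,\cdot)\,d\nu_Y\,dx+O(\gamma)=\int_\Omega\int F(\bar Z,\cdot)\,d\nu_Y\,dx+O(\gamma).
\end{align*}
The map $X\mapsto\nu_X$ is continuous, in the Kantorovich metric, at every state with $P(X)\in\Gamma\cup H$. Over $H$ this is clear from its definition, and over $\Gamma$ it follows from \eqref{spread} and Lemma \ref{lem:chord}(b). The values of $\bar Z$ lie in a compact set of such states. So there is a concave modulus of continuity $\omega$, independent of $\gamma$, such that the Kantorovich distance from $\nu_Y$ to $\nu_{\bar Z}$ is at most $\omega(|Y-\bar Z|)$. By Jensen's inequality, the left side in (c) is at most $C\gamma+\omega(2\gamma)$. We choose $\gamma$ so that this does not exceed $\delta$.

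\textbf{(Step 5): Infinitely many solutions.} Take $\zeta\in C_c^\infty(\Omega\times(J\cap(0,T)))$ with $\zeta_x\not\equiv0$. For small $|\mu|$, the conclusions of Step 1 hold with $\phi_0+\mu\zeta$ in place of $\phi_0$. By decreasing the $\epsilon_j$ in Step 2, we can make $\sum_{n\ge1}\phi_n$ arbitrarily small in $C^1$. Hence each of the infinitely many functions $\bar u+\partial_x\phi_0+\mu\zeta_x$ is a uniform limit on $\Omega_T$ of solutions satisfying (a)--(c). The restrictions of these solutions to $\Omega_T$ cannot therefore form a finite set. \qed

\section{Continuity in time for the modified problem}\label{sec:cont}

It remains to prove Theorem \ref{thm:hyp}. For genuinely nonlinear $2\times2$ systems, strong continuity in time and strong traces have been established by Talamini \cite{Ta1,Ta2}. Our stress has an inflection point, so we give a proof. It uses the blow-up method of Vasseur \cite{Va} and entropies supported in half-planes, as in \cite{PT}. The blow-up limit is then analyzed through the potentials of two such entropies.

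Write $V=(s,b)$, $c=\sqrt{(\sigma^*)'}$ and $y(s)=\int_{s_0}^sc$. The system $s_t=b_x$, $b_t=\sigma^*(s)_x$ has the Riemann invariants $b\pm y$. Its entropy pairs $(\eta,q)$ are the solutions of
\begin{equation}\label{pair}
q_b=-\eta_s,\qquad q_s=-c^2\eta_b.
\end{equation}
We use the following theorem of DiPerna \cite{Di}; see also \cite[Chapter XVII]{Da}.
\begin{quote}
\textbf{(D)} Let $\sigma^*$ be as in Theorem \ref{thm:hyp}. Let $V_n$ be functions on an open subset of $\R^2$ with values in a fixed compact subset of $I\times\R$. If $\eta(V_n)_t+q(V_n)_x$ is precompact in $H^{-1}_{\rm loc}$ for every smooth entropy pair, then a subsequence of $V_n$ converges a.e.
\end{quote}
By Murat's lemma \cite{Mu}, the hypothesis holds if these distributions are the sum of a sequence precompact in $H^{-1}_{\rm loc}$ and a sequence of locally bounded measures.

\textbf{(Step 1): Existence.} This step is classical \cite{Di}. Extend $g'$ evenly and $h$ oddly with period $2$, and solve
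\[
s_t-b_x=\varepsilon s_{xx},\qquad b_t-\sigma^*(s)_x=\varepsilon b_{xx}.
\]
The sets $\{|b|+|y(s)|\le R\}$ are compact in $I\times\R$, convex, and bounded by level curves of the Riemann invariants. They are therefore invariant \cite{CCS}; we fix one that contains the datum. The solutions $V^\varepsilon$ are global and keep the symmetries of the datum, and the energy identity bounds $\varepsilon|V_x^\varepsilon|^2$ in $L^1(\Omega_\infty)$.

By (D), a subsequence converges a.e.\ to a bounded weak solution $V$, which we take weakly$^*$ continuous in time. It satisfies the energy inequality for a.e.\ $t$. If $\mu$ is a weak limit of $\varepsilon|V_x^\varepsilon|^2$, a locally finite measure on $\R\times[0,\infty)$, then for every smooth entropy pair
\begin{equation}\label{prod}
|\eta(V)_t+q(V)_x|\le C_\eta\,\mu\quad\text{in }\R\times(0,\infty).
\end{equation}
Put $\bar u=g+\int_0^tb$, with $g$ extended oddly and periodically. The theorem follows once we show that $V\in C([0,\infty);L^1_{\rm loc})$.

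\textbf{(Step 2): One-sided entropies.} Let $w$ be either Riemann invariant and let $\xi\in\R$. We claim that on the strip $|y|\le R$ there are smooth entropy pairs $(\eta^\pm,q^\pm)$ with
\begin{equation}\label{half}
\eta^\pm\ge0,\qquad\{\eta^\pm>0\}=\{\pm(w-\xi)>0\},\qquad|q^\pm|\le C\eta^\pm.
\end{equation}
By the reflections $b\mapsto-b$ and $y\mapsto-y$, it suffices to construct $\eta^+$ for $w=b+y$. Put
\[
\eta=\frac{A_1+A_2}{2\sqrt c},\qquad q=\frac{\sqrt c\,(A_2-A_1)}2,\qquad\ell(y)=\frac{c'(s)}{2c(s)^2}.
\]
Then \eqref{pair} is equivalent to $(\partial_y-\partial_b)A_1=\ell A_2$ and $(\partial_y+\partial_b)A_2=\ell A_1$. We solve this linear hyperbolic system with the data $A_1=\vartheta(w)$, $A_2=0$ at $y=-R$, where
\[
\vartheta(w)=e^{kw-1/(w-\xi)}\ \text{ for }w>\xi,\qquad\vartheta(w)=0\ \text{ for }w\le\xi.
\]
The solution is smooth. In the coordinates $(y,w)$ it is obtained by Picard iteration from
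\begin{align*}
A_1(y,w)&=\vartheta(w)+\int_{-R}^y\ell(y')A_2(y',w)\,dy',\\
A_2(y,w)&=\int_{-R}^y\ell(y')A_1(y',w-2(y-y'))\,dy'.
\end{align*}
Note that $\vartheta(w-2\tau)\le e^{-2k\tau}\vartheta(w)$ for $\tau\ge0$. So $|A_1|\le2\vartheta$ implies $|A_2|\le\|\ell\|_\infty\vartheta/k$, and this in turn implies $|A_1-\vartheta|\le2R\|\ell\|_\infty^2\vartheta/k$. For large $k$ the iterates, and hence the solution, satisfy $|A_1-\vartheta|+|A_2|\le\vartheta/2$. This proves \eqref{half}.

\textbf{(Step 3): Blow-up.} Fix a time $t_0$ and one side of it, say $t<t_0$; the side $t>t_0$, with $t_0\ge0$, is treated in the same way. By \eqref{prod}, $\eta^\pm(V(\cdot,t))$ has an essential weak$^*$ limit $\bar\eta^\pm$ as $t\uparrow t_0$. We claim that
\begin{equation}\label{disj}
\bar\eta^+\bar\eta^-=0\quad\text{a.e.}
\end{equation}

Almost every $x_0$ is a Lebesgue point of $\bar\eta^\pm$ at which
\begin{equation}\label{dens}
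\mu\big((x_0-\rho,x_0+\rho)\times(t_0-\rho,t_0)\big)=o(\rho)\quad\text{as }\rho\to0.
\end{equation}
To see \eqref{dens}, project the restriction of $\mu$ to $\{t_0-\tau<t<t_0\}$ onto the $x$-axis and differentiate it with respect to Lebesgue measure. The derivatives decrease to zero a.e.\ as $\tau\to0$, since the masses do so locally.

Suppose that both numbers $a^\pm=\bar\eta^\pm(x_0)$ are positive at such a point. The entropy productions of $V(x_0+\rho x,t_0+\rho t)$ tend to zero as measures, by \eqref{prod} and \eqref{dens}. By (D), a subsequence converges a.e.\ in $\{t<0\}$ to a function $\tilde V$. This limit satisfies $\eta^\pm(\tilde V)_t+q^\pm(\tilde V)_x=0$, and $\eta^\pm(\tilde V)$ has the constant weak trace $a^\pm$ at $t=0$. So there are Lipschitz functions $p^\pm$ on $\{t\le0\}$ with
\[
p^\pm_x=\eta^\pm(\tilde V)/a^\pm,\qquad p^\pm_t=-q^\pm(\tilde V)/a^\pm,\qquad p^\pm(x,0)=x.
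\]
Put $p=p^++p^-$ and $v=p^+-p^-$. By \eqref{half}, at almost every point one of the gradients $\nabla p^\pm$ vanishes. Thus $\nabla v=\pm\nabla p$ pointwise a.e., and also $|p_t|\le Cp_x$. It follows that
\[
(v^2p_x)_t-(v^2p_t)_x=2v\,(v_tp_x-v_xp_t)=0
\]
in distributions. In this conservation law the density $v^2p_x$ is non-negative, and the flux is at most $C$ times the density. The density is $O(t^2)$, because $v(\cdot,0)=0$. Integration over triangles with base on $\{t=0\}$ and sides of speed $C$ gives $v^2p_x=0$ a.e. Since $p_x=|v_x|$, the function $v^3$ does not depend on $x$. Hence $v_x=0$, and so $p_x=0$ a.e. This contradicts $p(x,0)=2x$ and proves \eqref{disj}.

\textbf{(Step 4): Conclusion.} Apply \eqref{disj} to both Riemann invariants and all rational $\xi$. Let $t_n\uparrow t_0$ outside a suitable null set. By \eqref{half} and \eqref{disj}, any Young measure generated by $V(\cdot,t_n)$ gives, at a.e.\ $x$, zero mass to one of the sets $\{w>\xi\}$, $\{w<\xi\}$, for each such $w$ and $\xi$. So it is a Dirac mass, and $V(\cdot,t_n)$ converges in $L^1_{\rm loc}$ to its weak limit $V(\cdot,t_0)$. The exceptional null set of times is removed by weak continuity and the weak lower semicontinuity of the norm. Thus $V$ is strongly continuous at $t_0$ from either side, and \eqref{estar} holds for every $t$. \qed

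\end{document}
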